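# The threshold for clairvoyance in repeated games with bounded recall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much recall a player needs in order to anticipate, in the long run, every move of an opponent who has $q$ actions and remembers $k$ stages. In every finite zero-sum game, recall $q^k+O(k)$ is enough, and a single pure strategy works against all such opponents. In matching pennies, and more generally in guessing games, recall $q^k-2k-1$ is not enough. The threshold is therefore $q^k+O(k)$, where the entropy formula for the value locates it only up to a factor $e^{o(k)}$.

We also study the value below the threshold, at the exponent where that formula jumps. We find its limit in every game when the stronger recall is $q^{k-o(k)}$ and $o(q^k)$. In guessing games, we show that a recall of $(1-\varepsilon)q^k$ leaves a positive fraction of errors.

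**Keywords and phrases:** Repeated games, Bounded recall, Matching pennies, De Bruijn sequences, Eulerian circuits.

## 1. Introduction

Strategies with bounded recall were put forward by Aumann [2] as a model of limited rationality. A player of recall $k$ chooses his action as a function of the last $k$ stages of play. Consider an infinitely repeated zero-sum game in which player 1 has recall $k$, player 2 has recall $m$, and both may draw their strategies at random at the start. Let $V(k,m)$ be its value.

Lehrer [8] proved that $V(k,m)$ tends to the value of the one-stage game as long as each recall is subexponential in the other. He also proved that a large enough exponential advantage brings it down to the pure maxmin $v_*$. This is the payoff that player 1 would get against an opponent who sees his moves in advance. Parallel results for finite automata are due to Ben-Porath [3] and are surveyed in [10]. Neyman and Spencer [12], from whom we take the word *clairvoyance*, located the corresponding threshold for automata on the exponential scale. Recalls that grow with time were studied by Neyman and Okada [11].

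For bounded recall, the exponential scale was described by Peretz [13]. When $(\log m)/k\to h$, his formula for the asymptotic value is

$$\nu(h)=\max\Big\{\min_b g(p,b):\ H(p)\ge h\ \text{ or }\ H(p)=0\Big\},\tag{1}$$

where $g$ is the payoff, $p$ is a mixed action of player 1 and $H$ is the entropy. If player 1 has $q$ actions, this function jumps at $h=\log q$ whenever the uniform action guarantees more than $v_*$. A formula in terms of $h$ cannot describe the value at that exponent. In matching pennies, $\nu$ equals $1/2$ up to $\log 2$ and $0$ afterwards, so the whole transition is hidden in the jump. The formula only says that the recall needed to read the opponent is $2^{k+o(k)}$.

This paper finds that recall up to an additive $O(k)$. Our first result is that recall $q^k+O(k)$ gives clairvoyance in every game. A player who has replied correctly for $q^k+k$ consecutive stages can continue forever by copying from his memory. The difficulty is to reach such a run. Player 2 has to try doubly exponentially many guesses, against an opponent who reacts to them, and each guess fills almost all of his memory. We show that $O(k)$ further stages of memory are enough to organize this search.

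We then prove lower bounds. In guessing games, they match the upper bound up to $O(k)$. In every game, they show that player 1 keeps the payoff of the uniform action against any recall $o(q^k)$. As in [8, 13], player 1 uses periodic sequences of de Bruijn type. We need one family that is nearly as unpredictable as independent letters and has period of order $q^k$. We need another in which a short stretch stays unpredictable even when the rest of the period is known. To our knowledge, the threshold had not been determined beyond its exponent.

Section 2 sets up the model. Section 3 states the results that hold in all games, and Section 4 treats guessing games. Section 5 lists what remains open. All proofs are in the appendices, and none of them relies on (1).

## 2. Notation

Logarithms are natural. The one-stage game has finite action sets $A$ and $B$, with $q=|A|\ge2$ and $r=|B|\ge2$. Player 1 maximizes a payoff $g:A\times B\to[0,1]$, extended bilinearly to mixed actions. We set

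$$v_*=\max_a\min_b g(a,b),\qquad u=\min_b\frac1q\sum_a g(a,b).$$

Both players observe the actions $(a_t,b_t)$ after each stage $t$. For $t\ge k$, the *window* at time $t$ is the word formed by the action pairs of stages $t-k+1,\dots,t$.

**Definition 1.** A pure strategy maps finite histories to actions. It has *recall $k$* if, on histories of length at least $k$, it depends only on the last $k$ stages.

There are finitely many such strategies. Two strategies with bounded recall generate an eventually periodic play, so the long-run average payoff exists. We denote by $V(k,m)$ the value, in mixed strategies, of the finite game in which player 1 chooses a strategy of recall $k$ and player 2 one of recall $m$. It is nonincreasing in $m$. Constant strategies give $V(k,m)\ge v_*$.

**Definition 2.** The *threshold for clairvoyance* is $m_*(k)=\min\{m:V(k,m)=v_*\}$.

We fix a map $\beta:A\to B$ such that $\beta(a)$ minimizes $g(a,\cdot)$. Stage $t$ is *matched* if $b_t=\beta(a_t)$. A matched stage pays at most $v_*$.

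A *factor* of a word is a string of consecutive letters. A word of length $L$ over $A$ is a *$k$-cycle* if the $L$ factors of length $k$ that start in one period of its periodic extension are distinct. Player 1 can play this extension with recall $k$, since his last $k$ actions determine the next one.

## 3. General games

### 3.1. Above the threshold

The following theorem is our main upper bound.

**Theorem 1.** Let $d=\lceil 6k\log(qr)/\log r\rceil$. For all large $k$, player 2 has a pure strategy of recall $q^k+k+2d$ such that, against every pure strategy of recall $k$, all but finitely many stages are matched. In particular,

$$m_*(k)\le q^k+k+2d=q^k+O(k).$$

*Remark 1.* Player 1 may react to player 2, and so has $(qr)^k$ possible windows. The number of actions of player 2 nevertheless affects only the term $O(k)$. The strategy of player 2 does not depend on the strategy he faces, and it uses no randomization.

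### 3.2. Below the threshold

The lower bound rests on a counting result.

**Proposition 2.** For every $\delta>0$ there is $c>0$ with the following property. For all large $k$, there is $L\ge cq^k$ such that at least $q^{(1-\delta)L}$ words of length $L$ are $k$-cycles.

**Theorem 3.** Let $m=m(k)=o(q^k)$. Then

$$\liminf_{k\to\infty}V(k,m)\ge\max(u,v_*).$$

If moreover $(\log m)/k\to\log q$, then $V(k,m)\to\max(u,v_*)$.

*Remark 2.* The function (1) jumps exactly when $u>v_*$. In all these games, Theorems 1 and 3 show that $m_*(k)$ is of order $q^k$. At the critical exponent, the value tends to $u$ if $m/q^k\to0$, and equals $v_*$ for large $k$ if $\liminf m/q^k>1$.

## 4. Application to guessing games

We call the game a *guessing game* if $A=B$, $g(a,a)=0$, and

$$\gamma:=\min_{a\ne b}g(a,b)>0.$$

Then $v_*=0$. Matching pennies is the case $q=2$, $g(a,b)=\mathbf 1_{a\neq b}$. Rock–paper–scissors is another example, once each action of player 2 is named after the action it beats.

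**Theorem 4.** Consider a guessing game.

1. If $k\ge3$ and $m\le q^k-2k-1$, then $V(k,m)\ge \gamma/(2q^k)>0$.
2. For every $\varepsilon\in(0,1)$ there is $c(\varepsilon)>0$ such that, for all large $k$ and all $m\le(1-\varepsilon)q^k$, we have $V(k,m)\ge c(\varepsilon)$.

Combining Theorems 1, 3 and 4 gives the threshold.

**Corollary 5.** In every guessing game, $m_*(k)=q^k+O(k)$. In matching pennies, for all large $k$,

$$2^k-2k\le m_*(k)\le 2^k+25k,$$

and $V(k,m)\to1/2$ whenever $m=o(2^k)$ and $(\log m)/k\to\log2$.

*Remark 3.* Part 2 of Theorem 4 shows that the leading term $q^k$ is not an effect of requiring perfect prediction. No smaller multiple of $q^k$ allows a vanishing frequency of errors, even though player 2 may use his own actions to store information.

## 5. Conclusion

In guessing games, a player with recall $k$ can be read completely from recall $q^k+O(k)$ on, and not before. In every game where the entropy formula jumps, the jump takes place on the scale $q^k$.

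We have not determined the shape of the transition. For $m\sim cq^k$ with $0<c<1$, we do not know whether $V(k,m)$ converges. Nor do we know whether it stays strictly below $u$ for small $c$. Theorem 1 concerns the long-run average only: its search can last a time that is doubly exponential in $k$, so it does not give the critical duration of the finitely repeated game.

## Appendix A. Proofs in the general case

### A.1. Proof of Theorem 1

Trying guesses until one succeeds is a classical device for automata [3, 10, 12]. The point here is to carry it out with almost no spare memory. Put

$$n=q^k+k,\qquad M=(qr)^k,\qquad L=n+d.$$

For large $k$ we have $n\le M$ and $L\le 2M$, and by the choice of $d$ we have $r^d\ge M^6$. Player 1 has at most $q^{2M}$ pure strategies of recall $k$, since there are at most $2M$ histories of length at most $k$.

**Step 1: a run of $n$ matched stages can be continued forever.** Suppose that stages $t-n+1,\dots,t$ are matched. The $q^k+1$ windows at times $t-q^k,\dots,t$ consist of matched stages, and there are only $q^k$ such words. Hence two of them coincide, say at times $i<j$.

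Equal windows produce the same action of player 1, and in a matched stage that action determines the reply. So the windows at times $i+l$ and $j+l$ coincide as long as $j+l\le t$. The window at time $t$ therefore also occurs at some time $t'\in[t-q^k,t-1]$, and $a_{t+1}=a_{t'+1}$.

The *copying rule* plays $\beta(a_{t'+1})$, with $t'$ the latest such time. It uses only the last $n$ stages, and it makes stage $t+1$ matched.

**Step 2: reduction to a word.** We shall construct a finite word $w$ over $B$ with two properties.

- **(W1)** All factors of $w$ of length $n+2d$ are distinct.
- **(W2)** For every strategy $\sigma$ of recall $k$, the play of $\sigma$ against the action sequence $w$ contains $n$ consecutive matched stages.

Given $w$, player 2 uses the copying rule whenever the last $n$ stages are matched and a time $t'$ as above exists. Otherwise he plays the next letter of $w$. On histories of length at least $n+2d$, he finds this letter from his own last $n+2d$ actions, which (W1) allows. He plays a fixed action when there is no such letter.

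This strategy has recall $n+2d$. It follows $w$ until the first run of $n$ matched stages. Such a run occurs by (W2), and Step 1 then applies forever.

**Step 3: admissible blocks.** The word $w$ will be a concatenation of blocks $y_ix_i$, $0\le i\le R$, where $R=M^2r^n$. Each block consists of a *label* $y_i\in B^d$ and a *guess* $x_i\in B^n$.

For $i\ge1$ and $0\le j\le n$, consider the factor of length $L$ formed by the last $n-j$ letters of $x_{i-1}$, the label $y_i$, and the first $j$ letters of $x_i$. We call these $n+1$ factors the *cores* of block $i$. The block is *admissible* if none of its cores also occurs at an earlier starting position.

If blocks $1,\dots,R$ are admissible, then (W1) holds. Indeed, a factor of length $L$ is a core unless it starts at the first position of $w$, or at one of the last $d-1$ letters of a label. If two factors of length $n+2d$ were equal, the later one would contain a core starting among its first $d$ positions. That core would also occur earlier.

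A *pattern* is a pair $(z,z')$ of words of total length $n$. It *occurs* at a position if the factor of length $L$ starting there has the form $zyz'$ with $y\in B^d$. Put $J=24M^2$, and call a word *sparse* if every pattern occurs in it at most $2LJ$ times.

Suppose that the word $w'$ formed by blocks $0,\dots,i-1$ is sparse. We claim that

$$\text{for every }x\in B^n,\text{ at most }\frac{r^d}{2M}\text{ labels }y\text{ make }yx\text{ inadmissible.}\tag{2}$$

Fix $j$ and a shift $s\ge1$. If the $j$-th core equals the factor starting $s$ positions earlier, then each letter of $y$ equals the letter $s$ places before it. This determines $y$ from $w'$, so each pair $(j,s)$ excludes at most one label.

If the earlier factor lies inside $w'$, it is an occurrence of the pattern given by the last $n-j$ letters of $x_{i-1}$ and the first $j$ letters of $x$. This leaves at most $2LJ$ shifts. Otherwise it ends inside the new block, which leaves at most $L$ shifts. The number of excluded labels is thus at most

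$$(n+1)(2LJ+L)=O(M^4).$$

Since $r^d\ge M^6$, this proves (2) for large $k$.

**Step 4: the random construction.** Draw block $0$ uniformly. As long as the current word is sparse and has fewer than $R+1$ blocks, append a block chosen uniformly among the admissible ones. Otherwise stop.

By (2), at least half of all blocks are admissible. Given the past, each block therefore has probability at most $2r^{-L}$, and each admissible block has probability at least $r^{-L}$.

Fix a pattern and a residue class of starting positions modulo $2L$. The class has at most $R$ positions. Each involves at most two consecutive blocks, and different positions involve disjoint sets of blocks. Given the earlier blocks, the pattern occurs at such a position with probability at most $4r^{-n}$. The probability of $J$ or more occurrences in the class is then at most

$$\binom RJ(4r^{-n})^J\le\Big(\frac{4eM^2}{J}\Big)^J\le2^{-J}.$$

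There are $(n+1)r^n$ patterns and $2L$ classes. So the construction stops early with probability at most $2L(n+1)r^n2^{-24M^2}$, which tends to $0$.

Now fix $\sigma$ and a sparse word $w'$ to which a block is about to be appended. For each label $y$, exactly one guess $x(y)$ makes all $n$ stages of the guess matched when $\sigma$ plays against $w'y\,x(y)$. This guess depends on $y$ only through the window at the end of $w'y$, so it takes at most $M$ values.

Applying (2) to each of these values shows that at least $r^d/2$ of the blocks $y\,x(y)$ are admissible. The next block thus contains $n$ consecutive matched stages with conditional probability at least $r^{-n}/2$.

The probability that the construction is completed and (W2) fails is therefore at most

$$q^{2M}\big(1-r^{-n}/2\big)^R\le q^{2M}e^{-M^2/2},$$

which also tends to $0$. For large $k$, some word satisfies (W1) and (W2). ∎

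### A.2. Proof of Proposition 2

We combine a synchronizing code in the style of Gilbert [5] with a difference map related to Lempel's homomorphism [9]. The code is imposed on differences of letters $n$ places apart, with $n$ close to $k$. This costs only a constant factor in the period.

Identify $A$ with $\mathbb Z/q\mathbb Z$. Fix an integer $s\ge2$ and put $\ell=s^2+s+1$. Let $\mathcal C\subset A^\ell$ be the set of words

$$0^s\,1\,f_1\,1\,f_2\,1\cdots f_s\,1,\qquad f_1,\dots,f_s\in A^{s-1}.$$

Its size is $D=q^{s(s-1)}$. In a concatenation of codewords, every occurrence of $0^s$ is the beginning of a codeword.

For large $k$, choose $n\equiv1\pmod\ell$ with $k-3\ell<n\le k-2\ell$. For $c\in\mathcal C$, define a bijection of $A^n$ by

$$T_c(z_1,\dots,z_n)=(z_{\ell+1},\dots,z_n,\ z_1+c_1,\dots,z_\ell+c_\ell).$$

Let $\Gamma$ be the directed graph on $A^n$ with an edge labelled $c$ from $z$ to $T_cz$, for all $z$ and $c$. All its in-degrees and out-degrees equal $D$.

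The graph $\Gamma$ is connected. Take two codewords $c,c'$ that differ by $1$ in a single free position. Then $T_cT_{c'}^{-1}$ is the translation by a unit vector. Conjugation by $T_c$ shifts the coordinate of that vector cyclically by $\ell$. Since $\gcd(n,\ell)=1$, the group generated by the maps $T_c$ contains all translations.

By Lemma 9, $\Gamma$ has at least $((D-1)!)^{q^n}$ Eulerian circuits with a given first edge. Along such a circuit, write down the $\ell$ letters appended by each edge. This gives a word of length

$$L=\ell Dq^n\ge q^{-3\ell}q^k,$$

and different circuits give different words. In the periodic extension $(a_t)$ of the word, the differences $a_t-a_{t-n}$ spell out the labels of the edges.

Each of these words is a $k$-cycle. A factor of length $n+2\ell\le k$ reveals $2\ell$ consecutive differences. These contain a whole codeword, which is recognized by its prefix $0^s$. The factor also contains the $n$ letters that precede this codeword. It thus identifies an edge of $\Gamma$, and hence its own position in the period.

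Finally, $\log (D-1)!\ge D(\log D-2)$. The logarithm of the number of words is therefore at least

$$q^nD(\log D-2)=L\,\frac{s(s-1)\log q-2}{s^2+s+1}.$$

This is at least $(1-\delta)L\log q$ when $s$ is large enough. ∎

### A.3. Proof of Theorem 3

We use a union bound over the memory of player 2, as in the classical arguments for automata and bounded recall [3, 8]. Fix $\varepsilon>0$ and apply Proposition 2 with $\delta=\varepsilon^2/\log q$. Player 1 draws uniformly one of the $k$-cycles of length $L$ and plays it periodically.

Fix a pure strategy of player 2 with recall $m$, and a word $z\in(A\times B)^m$. Suppose that $z$ records the $m$ stages before a period. During that period, each action of player 2 is then a function of $z$ and of the earlier actions of player 1 in the period.

If these actions were independent and uniform, every stage would have conditional expected payoff at least $u$. By Lemma 8, at most $q^Le^{-2\varepsilon^2L}$ words of $A^L$ yield a total payoff below $(u-\varepsilon)L$.

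The proportion of $k$-cycles that yield such a payoff for at least one $z$ is therefore at most

$$(qr)^m\,q^{\delta L}e^{-2\varepsilon^2L}=e^{-\varepsilon^2L+o(L)},$$

because $m=o(L)$. For every other cycle, each period that begins after stage $m$ pays at least $(u-\varepsilon)L$. The bound is uniform over the strategies of player 2, so $\liminf V(k,m)\ge u-\varepsilon$. This proves the first assertion.

Suppose in addition that $(\log m)/k\to\log q$. Proposition 7 gives $\limsup V(k,m)\le\nu(h)$ for every $h\in(0,\log q)$. Only the uniform distribution has entropy $\log q$, so by compactness $\nu(h)$ decreases to $\max(u,v_*)$ as $h\uparrow\log q$. ∎

## Appendix B. Proofs in the guessing case

### B.1. Hiding a short stretch of a de Bruijn cycle

Let $A=\{0,\dots,q-1\}$ and $N=q^k$. The de Bruijn graph has vertex set $A^{k-1}$. Each word of $A^k$ is an edge from its prefix of length $k-1$ to its suffix of length $k-1$.

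Call $S\subset A^k$ a *lower set* if it is nonempty, differs from $A^k$, and is closed under cyclic rotation and under decreasing a letter.

Both $S$ and its complement have Eulerian circuits; for binary words of bounded weight this is standard, see [14]. Indeed, each rotation class is a closed trail, so in-degrees equal out-degrees in both sets. Two words that differ only in their last letter share a vertex. By rotating and changing one letter at a time, every edge of $S$ is connected within $S$ to $0^k$. In the same way, every other edge is connected within the complement to $(q-1)^k$.

Let $E(S)$ be the number of Eulerian circuits of $S$, counted as cyclic sequences of edges.

**Lemma 6.** In a guessing game, let $S$ be a lower set and let $m\le N-|S|$. For every integer $j\ge0$,

$$V(k,m)\ge\frac{\gamma(j+1)}{N}\Big(1-\frac1{E(S)}\sum_{i=0}^j\binom Niq^i\Big).$$

*Proof.* The de Bruijn graph is connected, so $S$ and its complement share a vertex. Start all circuits at this vertex, and record each circuit by the last letters of its edges.

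Fix one circuit $w$ of the complement. The circuits of $S$ give at least $E(S)$ distinct words $x$, and each concatenation $wx$ is a $k$-cycle of length $N$. Player 1 draws $x$ uniformly and plays $wx$ periodically.

Fix a pure strategy of player 2 with recall $m$. The *record* of a period lists the stages at which $a_t\neq b_t$. It gives $b_t$ for those that lie in $w$, and $a_t$ for those that lie in $x$.

The record determines $x$. Since $w$ is fixed and $m\le|w|$, it determines the $m$ stages preceding $x$. From there the guesses of player 2 can be computed one at a time. Each letter of $x$ either equals the guess or is given by the record.

At most $\sum_{i\le j}\binom Niq^i$ records have $j$ or fewer entries. For all other $x$, every period contains at least $j+1$ errors, and each error pays at least $\gamma$. ∎

### B.2. Proof of Theorem 4

**Part 1.** Let $S$ consist of the rotations of $0^k$, $0^{k-1}1$ and $0^{k-2}11$. It is a lower set with $2k+1$ elements. Put $U=10^{k-2}$ and $U'=0^{k-2}1$. The set $S$ splits into four trails.

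- Two go from $U$ to $U'$. One is the single edge $10^{k-2}1$. The other is $10^{k-1},\,0^k,\,0^{k-1}1$.
- Two go from $U'$ to $U$. They are formed by the remaining rotations of $0^{k-1}1$ and of $0^{k-2}11$, respectively.

Alternating these trails gives an Eulerian circuit to which Lemma 10 applies. Hence $E(S)\ge2$, and Lemma 6 with $j=0$ gives the result.

**Part 2.** Let $S$ be the set of words whose letters have sum at most $\theta=k(q-1)/2+t\sqrt k$. By the central limit theorem, we can choose the constant $t$ so that $|S|/N\to\varepsilon/2$. For large $k$, the set $S$ is a lower set and $m\le N-|S|$.

Let $z\in A^{k-2}$ be a nonconstant word whose letters have sum at most $\theta-2$. There are $(\varepsilon/2+o(1))q^{k-2}$ such words. The *hub* of $z$ consists of the four distinct vertices $0z,1z,z0,z1$. The four edges $xzy$, with $x,y\in\{0,1\}$, all belong to $S$.

Every Eulerian circuit of $S$ visits two vertices of the hub alternately. To see this, consider the cyclic order in which it uses these four edges.

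- If the edges $0z0,0z1$ alternate with $1z0,1z1$, the circuit visits $0z,1z,0z,1z$ in this order.
- Otherwise, some edge $0zy$ is followed by the other edge $0zy'$ before either $1z0$ or $1z1$ is used. The circuit then visits $0z,zy,0z,zy$ in this order, the last visit being through $1zy$.

By Lemma 10, any circuit can thus be changed into a different one by altering its transitions at this hub only.

A vertex lies in at most two hubs, so each hub meets at most four others. For large $k$, we can therefore select $\kappa\ge\varepsilon N/(11q^2)$ pairwise disjoint hubs.

Start from any circuit and go through these hubs in order. At each one, either keep the current circuit or change it there. A later change does not affect the transitions at an earlier hub, so the $2^\kappa$ resulting circuits are distinct. Hence $E(S)\ge2^\kappa$.

Choose $\delta\in(0,1)$ such that $\delta\log(eq/\delta)<\varepsilon\log2/(11q^2)$, and let $j=\lfloor\delta N\rfloor$. For large $k$,

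$$\sum_{i\le j}\binom Niq^i\le\Big(\frac{eq}{\delta}\Big)^{\delta N}\le\frac{E(S)}2.$$

Lemma 6 gives $V(k,m)\ge\gamma\delta/2$. ∎

## Appendix C. Links with the entropy formula

The convergence in Theorem 3 uses an upper bound at subcritical exponents. The formula is that of Peretz [13]. We give a direct proof of the inequality we need, so that the paper is self-contained.

**Proposition 7.** Let $0<h<\log q$. If $\liminf(\log m)/k>h$, then $\limsup V(k,m)\le\nu(h)$.

*Proof.* The set $\{p:H(p)\ge h\}$ is compact and convex. By the minimax theorem, player 2 has a mixed action $\pi$ such that

$$g(p,\pi)\le\nu(h)\quad\text{whenever }H(p)\ge h.\tag{3}$$

**The strategy.** Put $\ell=\lfloor\sqrt k\rfloor$ and $P=k\ell$. Let $T$ be the largest multiple of $P$ not exceeding $m/2$. Divide time into *epochs* of $T$ stages, epochs into *rounds* of $P$ stages, and rounds into *blocks* of $\ell$ stages. Name two actions of player 2 as $0$ and $1$.

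Player 2 draws a *seed* $z_1,\dots,z_P$ of independent actions with law $\pi$, once and for all. In the first block of an epoch he plays $0$ throughout. In every other block he plays $1$ at the last stage, and proceeds as follows at the earlier stages.

As long as the current window lies in the epoch and has already occurred in it, he knows the next action of player 1 and matches it. The first stage of the block at which this condition fails is called a *miss*. From the miss on, he plays the seed letter indexed by his position in the round.

The word $10^\ell$ occurs in his actions only at a change of epoch. Since $m\ge2T$, he can find his position in the epoch from his last $m$ stages, and these contain the whole current epoch. For each seed, the strategy therefore has recall $m$.

Fix a pure strategy of player 1 with recall $k$, and fix $\varepsilon>0$. All estimates below are uniform in this strategy.

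**The seed stages.** A round other than the very first is determined by the seed together with the following data:

- the window preceding it;
- whether it begins an epoch;
- the position of the miss, if any, in each of its $k$ blocks.

Prescribe these data in advance, together with a set $F$ of blocks of the round. In the play generated by the prescribed data, $a_t$ depends only on earlier letters of the seed. By Lemma 8, the sum of $g(a_t,b_t)-g(a_t,\pi)$ over the seed stages of $F$ exceeds $\varepsilon P$ with probability at most $e^{-2\varepsilon^2P}$.

There are at most $2(qr)^k\ell^k2^k=e^{o(P)}$ choices of the data and of $F$. So, with probability $1-o(1)$, the sum is at most $\varepsilon P$ for all choices simultaneously. Fix a seed with this property, and consider an epoch other than the first.

**Counting the misses.** Call a block *rich* if it has a miss, the window preceding the miss lies in the epoch, and the actions of player 1 in that window have empirical entropy at least $h$.

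We bound the number of misses in blocks that are not rich. Only $O(k/\ell)$ of them have a window that begins before the second block of the epoch. The windows of the remaining ones are pairwise distinct, by the definition of a miss.

Each such window is determined by the actions of player 1, its position in the round, and the positions of the misses in the blocks that it meets. By Lemma 11, there are at most

$$(k+1)^qe^{hk}\,P\,\ell^{k/\ell+2}=e^{(h+o(1))k}=o(T/\ell)$$

such windows. Thus only $o(T/\ell)$ blocks have a miss without being rich.

**The payoff.** Take the last rich block of the epoch, and the interval $I$ of $\lfloor k/\ell\rfloor$ blocks that ends with it. This interval lies in the epoch. It differs from the window preceding the miss in $O(\ell)$ stages, so (3) gives

$$\sum_{t\in I}g(a_t,\pi)\le|I|\,\nu(h)+O(\ell).$$

Repeat with the last rich block before $I$, and so on. We obtain $O(T/k)$ disjoint intervals whose union $F$ contains all rich blocks.

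At a matched stage, $g(a_t,b_t)\le g(a_t,\pi)$. The seed stages of $F$ have been controlled above, round by round. Only $O(T/\ell+\ell)$ stages of the epoch are of neither kind. The total payoff on $F$ is therefore at most $|F|\nu(h)+\varepsilon T+o(T)$.

Outside $F$, all but $o(T)$ stages are matched, and a matched stage pays at most $v_*\le\nu(h)$. The average payoff of the epoch is thus at most $\nu(h)+\varepsilon+o(1)$. The exceptional seeds contribute $o(1)$, and $\varepsilon$ is arbitrary. ∎

## Appendix D. Technical tools

**Lemma 8** (Hoeffding–Azuma [6]). Let $Y_1,\dots,Y_n$ take values in $[0,1]$ and be adapted to a filtration $(\mathcal F_i)$. Put $Z=\sum_i\big(Y_i-\mathbb E[Y_i\mid\mathcal F_{i-1}]\big)$. For $x>0$, each of $\mathbb P(Z\ge x)$ and $\mathbb P(Z\le-x)$ is at most $e^{-2x^2/n}$.

**Lemma 9** (consequence of the BEST theorem [1]). Consider a finite connected directed graph, with loops and multiple edges allowed, in which every vertex $v$ has in-degree and out-degree $d_v\ge1$. It has at least $\prod_v(d_v-1)!$ Eulerian circuits with a given first edge.

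The next operation goes back to Kotzig [7].

**Lemma 10.** Suppose that an Eulerian circuit visits two distinct vertices in the cyclic order $U,U',U,U'$. Then there is a different Eulerian circuit in which every edge that does not end at $U$ or $U'$ has the same successor as before.

*Proof.* Write the circuit as $\alpha_1\eta_1\alpha_2\eta_2$, where the trails $\alpha_i$ go from $U$ to $U'$ and the trails $\eta_i$ go from $U'$ to $U$. The circuit $\alpha_1\eta_2\alpha_2\eta_1$ has the required property. It differs from the first one because the last edge of $\alpha_1$ has a new successor. ∎

**Lemma 11** (method of types [4, Chapter 11]). At most $(k+1)^qe^{hk}$ words of $A^k$ have empirical entropy at most $h$.
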